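\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage{natbib}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{exam}[lemma]{\normalfont\scshape Example}
\newtheorem{rem}[lemma]{\normalfont\scshape Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\dnormf}[1]{\wr\!\!\wr#1\wr\!\!\wr}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\allowdisplaybreaks[4]

\begin{document}

\title[Joint probabilities and fluctuations of functional records]{On joint probabilities and fluctuations of functional records}
\author{Claude}
\date{Autonomous unpublished manuscript}

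\begin{abstract}
An observation in an iid sequence of continuous processes is a \emph{complete record} if it exceeds all earlier observations everywhere. Dombry, Falk and Zott proved that, in the max-domain of attraction of a max-stable process, $n$ times the probability of a complete record at time $n$ has a limit $\theta$. Under the same assumption, we extend this theorem to complete records at any fixed number of times, uniformly in the position of these times. It follows that the variance of the number of complete records up to time $n$, divided by $\log n$, has an explicit limit between $(1-2/e)\theta$ and $\theta$. Both constants are sharp. We then drop all assumptions on the distribution and prove a Berry--Esseen bound of optimal order, with an absolute constant, for the number of complete records in an arbitrary partially ordered space. In particular, this number is asymptotically normal if and only if its variance tends to infinity. The limit distributions of the time and the value of the $k$-th complete record are derived as well.
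\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

\subsection*{Preliminaries}

Fix a compact metric space $S$; a finite $S$ gives the case of random vectors. We write $C(S)$ for the continuous real functions on $S$ with the supremum norm, and $\bar C^+(S)$, $C^+(S)$ for the nonnegative and the strictly positive ones. Inequalities and operations between functions are pointwise. The notation follows \citet{dfz15}.

A \emph{generator} is a process $\bm Z$ in $\bar C^+(S)$ with $E(Z_s)=1$, $s\in S$, and $E(\sup_sZ_s)<\infty$. It defines a \emph{$D$-norm} and a \emph{dual $D$-norm function},
\[
\norm f_D:=E\Big(\sup_{s\in S}\abs{f(s)}Z_s\Big),\qquad \dnormf f_D:=E\Big(\inf_{s\in S}\abs{f(s)}Z_s\Big),
\]
and a \emph{standard max-stable process} (SMSP) $\bm\eta$ in $C(S)$ with $P(\bm\eta\le f)=\exp(-\norm f_D)$ for $f\le0$. Note that $\norm f_D\ge\norm f_\infty$.

A \emph{copula process} $\bm U$ has continuous paths and uniform margins on $(0,1)$. We write $\bm U\in\mathcal D(\bm\eta)$ if iid copies $\bm U^{(1)},\bm U^{(2)},\dotsc$ satisfy $n(\max_{i\le n}\bm U^{(i)}-1)\to_{\mathcal D}\bm\eta$ in $C(S)$. In this case $\bm Y:=1/(1-\bm U)$ belongs to $C^+(S)$ almost surely, and
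\begin{equation}\label{eq:rv}
nP(\bm Y/n\in B)\to_{n\to\infty}\nu(B):=E\left(\int_0^\infty1_B(\bm Z/r)~\d r\right)
\end{equation}
for every Borel set $B\subset\bar C^+(S)$ with $\inf_{g\in B}\norm g_\infty>0$ and $\nu(\partial B)=0$. See \citet[Theorem 9.3.1]{dehaf06} and, for the present setting, the proof of Proposition 2.1 in \citet{dfz15}. The \emph{extremal concurrence probability} is
\begin{equation}\label{eq:theta}
\theta:=E\left(\dnormf{\bm\eta}_D\right)=E\left(\norm{1/\bm Z}_D^{-1}1_{\{\bm Z>0\}}\right),
\end{equation}
the second equality being Lemma 3.3 of the same paper.

\subsection*{Outline and terminology}

Let $\mathcal X$ be a measurable space with an irreflexive and transitive relation $<$ whose graph is product measurable. We call it a \emph{partially ordered space}. The main example is $C(S)$, where $f<g$ means $f(s)<g(s)$ for all $s$. Given iid random elements $\bm X,\bm X^{(1)},\bm X^{(2)},\dotsc$ of $\mathcal X$, let $I_n$ be the indicator of the event that $\bm X^{(n)}$ is a \emph{complete record}, i.\,e. $\bm X^{(i)}<\bm X^{(n)}$ for all $i<n$. Put
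\[
\bar\pi_{n_1,\dotsc,n_k}:=P(I_{n_1}=\dotsb=I_{n_k}=1),\qquad M(n):=\sum_{i=1}^nI_i,
\]
and $\mu_n:=E(M(n))$, $\sigma_n^2:=\Var(M(n))$. The $k$-th \emph{complete record time} is $T(k):=\inf\{n:M(n)\ge k\}\le\infty$.

The main theorem of \citet[Theorem 3.1]{dfz15} states that
\begin{equation}\label{eq:dfz}
n\bar\pi_n\to_{n\to\infty}\theta\qquad\text{if }\bm X=\bm U\in\mathcal D(\bm\eta),
\end{equation}
and hence $\mu_n/\log n\to\theta$. For random vectors, \eqref{eq:dfz} goes back to \citet{gne94,gne98}, see also \citet{hashu05} and \citet{drs15}. \citet{has18} allows the last observation to have a different distribution, and \citet{domzo18} study multivariate records by point process methods.

For a continuous distribution on the real line, the $I_n$ are independent and $M(n)$ is asymptotically normal \citep{ren62}. Central limit theorems for classes of discrete distributions are given by \citet{ver73} and \citet{gls07}, among others. In a partially ordered space, \citet{golres89} computed the moments of the number of record values in a given set and studied when this number is finite. The multivariate central limit theorems of \citet{gne07} and \citet{hwts10} concern other kinds of records, in the cube and the simplex, where $\mu_n$ stays bounded. For complete records under independent components, see \citet{fkp17}. We are not aware of a central limit theorem for $M(n)$ under the assumption of \eqref{eq:dfz}, even in $\R^2$.

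Section \ref{sec:level} provides the tools. In Section \ref{sec:joint}, we determine the asymptotic behavior of $n_1\dotsm n_k\bar\pi_{n_1,\dotsc,n_k}$, uniformly over all configurations of large indices (Theorem \ref{thm:joint}). The case $k=1$ is \eqref{eq:dfz}, and $k=2$ yields the limit of $\sigma_n^2/\log n$. In Section \ref{sec:number}, we show that the Kolmogorov distance between the standardized $M(n)$ and the normal law is of exact order $1/(1+\sigma_n)$, for every distribution on every partially ordered space (Theorem \ref{thm:be}). We then apply both theorems to record times and values. Simple records, which need to exceed the past in one component only, are not treated here.

\section{The level function}\label{sec:level}

In a partially ordered space, define the \emph{level function} and the level of $\bm X$ by
\[
W(x):=P(\bm X\not<x),\qquad V:=W(\bm X).
\]
By transitivity, $x<y$ implies $W(x)\ge W(y)$. The first lemma needs no assumption on the distribution of $\bm X$. We use the convention $0^0=1$.

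\begin{lemma}\label{lem:basic}
Let $0=n_0<n_1<\dotsb<n_k$ and $1\le m<n$. Then
\begin{enumerate}[(i)]
\item $\displaystyle\bar\pi_{n_1,\dotsc,n_k}=E\Big(1_{\{\bm X^{(1)}<\dotsb<\bm X^{(k)}\}}\prod_{i=1}^k\big(1-W(\bm X^{(i)})\big)^{n_i-n_{i-1}-1}\Big)$,
\item $\bar\pi_{n_1,\dotsc,n_k}\le1/(n_1\dotsm n_k)$,
\item $\abs{\Cov(I_m,I_n)}\le16/n^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are complete records at $n_1,\dotsc,n_k$ iff $\bm X^{(n_1)}<\dotsb<\bm X^{(n_k)}$ and $\bm X^{(j)}<\bm X^{(n_i)}$ whenever $n_{i-1}<j<n_i$. Conditioning on the $\bm X^{(n_i)}$ gives (i).

For (ii), condition on the first $n_k$ observations and extend the partial order which they induce on $\{1,\dotsc,n_k\}$ to a total order. Now rearrange them by an independent uniform permutation, which does not change their unconditional distribution. Each complete record of the rearranged sample is a record for the total order. A uniform permutation has records at $n_1,\dotsc,n_k$ with probability $1/(n_1\dotsm n_k)$, see \citet{ren62}.

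If $m>n/2$, then (iii) follows from (ii). Let $m\le n/2$. The numbers $\delta_j:=\bar\pi_j-\bar\pi_{j+1}=E(V(1-V)^{j-1})$ are nonincreasing, so $j\delta_j/2\le\bar\pi_{\lceil j/2\rceil}\le2/j$. By (i),
\[
0\le\bar\pi_m\bar\pi_{n-m}-\bar\pi_{m,n}\le E\left(1_{\{\bm X^{(1)}\not<\bm X^{(2)}\}}\big(1-W(\bm X^{(2)})\big)^{n-m-1}\right)=\delta_{n-m}.
\]
Also $0\le\bar\pi_m\bar\pi_{n-m}-\bar\pi_m\bar\pi_n\le m\bar\pi_m\delta_{n-m}\le\delta_{n-m}$. Subtracting, we get $\abs{\Cov(I_m,I_n)}\le\delta_{n-m}\le16/n^2$.
\end{proof}

Now let $\bm U\in\mathcal D(\bm\eta)$. Passing from $\bm U$ to $\bm Y$ does not change the record times, so in this situation we always take $\bm X=\bm Y$. Since $W(y)\ge P(Y_s\ge y(s))=1/y(s)$ for $y\ge1$, we have
\begin{equation}\label{eq:Vlower}
V\ge\sup_{s\in S}(1-U_s)=1/\inf_{s\in S}Y_s>0.
\end{equation}
We decompose $\bm Y$ into its level $V$ and its \emph{shape} $V\bm Y$. Define measures on $[0,\infty)\times C^+(S)$ and on $C^+(S)$ by
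\[
\Lambda_n:=nP\big((nV,V\bm Y)\in\cdot\,\big),\qquad
\rho(B):=E\left(\norm{1/\bm Z}_D^{-1}1_{\{\bm Z>0,\ \norm{1/\bm Z}_D\bm Z\in B\}}\right).
\]
The measure $\rho$ has total mass $\theta$ and is concentrated on $\{g:\norm{1/g}_D=1\}$.

\begin{prop}\label{prop:polar}
Let $\bm U\in\mathcal D(\bm\eta)$.
\begin{enumerate}[(i)]
\item If $h\ge0$ is nonincreasing, then $\int h(v)~\Lambda_n(\d v,\d g)\le\int_0^\infty h(v)~\d v$.
\item For each $a>0$, the restriction of $\Lambda_n$ to $[0,a]\times C^+(S)$ converges weakly to the restriction of $\d v\,\rho(\d g)$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:Vlower}, $nE(h(nV))\le nE(h(n(1-U_s)))$, which gives (i).

Put $W_n(g):=nW(ng)$ for $g\in C^+(S)$. The set $\{f\in\bar C^+(S):\sup(f/g)\ge1\}$ is bounded away from zero and has $\nu$-measure $\norm{1/g}_D$. Its boundary lies in the $\nu$-null set $\{\sup(f/g)=1\}$. Hence $W_n(g)\to\norm{1/g}_D$ by \eqref{eq:rv}. If $g_n\to g$ uniformly, then $(1-\eps)g\le g_n\le(1+\eps)g$ eventually, and monotonicity of $W_n$ yields $W_n(g_n)\to\norm{1/g}_D$.

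The set $B_a:=\{g:\inf g\ge1/a\}$ is also bounded away from zero and has a $\nu$-null boundary. Thus $nP(\bm Y/n\in\cdot\cap B_a)$ converges weakly to $\nu(\cdot\cap B_a)$. By the extended continuous mapping theorem \citep[Theorem 5.5]{billi68}, its image under $g\mapsto(W_n(g),W_n(g)g)$ converges to the image of $\nu(\cdot\cap B_a)$ under $g\mapsto(\norm{1/g}_D,\norm{1/g}_Dg)$.

On $[0,a]\times C^+(S)$, the first image equals $\Lambda_n$, by \eqref{eq:Vlower}. The second one equals $\d v\,\rho(\d g)$ there: note that $\norm{1/g}_D\le a$ implies $g\in B_a$, and substitute $v=r\norm{1/\bm Z}_D$ in the definition of $\nu$. As the limit puts no mass on $\{v=a\}$, assertion (ii) follows.
\end{proof}

\section{The functional joint record probability}\label{sec:joint}

If $\theta>0$, let $\bm\Theta_1,\bm\Theta_2,\dotsc$ have distribution $\rho/\theta$, let $\xi_1,\xi_2,\dotsc$ be standard exponential, and let all of them be independent. For $0<t_1<\dotsb<t_k$, define
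\[
\Psi_D(t_1,\dotsc,t_k):=\theta^kP\left(\frac{\bm\Theta_1}{L_1}<\dotsb<\frac{\bm\Theta_k}{L_k}\right),\qquad L_i:=\sum_{j=i}^k\frac{\xi_j}{t_j}.
\]
If $\theta=0$, put $\Psi_D:=0$.

\begin{theorem}\label{thm:joint}
Let $\bm U^{(1)},\bm U^{(2)},\dotsc$ be iid copies of a copula process $\bm U\in\mathcal D(\bm\eta)$, where the SMSP $\bm\eta$ has $D$-norm $\norm\cdot_D$. Then, for every $k\in\N$,
\[
\sup_{n\le n_1<\dotsb<n_k}\big|n_1\dotsm n_k\,\bar\pi_{n_1,\dotsc,n_k}-\Psi_D(n_1,\dotsc,n_k)\big|\to_{n\to\infty}0.
\]
\end{theorem}

Since $\Psi_D(t_1)=\theta$, the case $k=1$ is \eqref{eq:dfz}. The indices may be consecutive, proportional, or of different orders of magnitude.

For $g,g'\in C^+(S)$, put $R(g,g'):=\sup_s g(s)/g'(s)$. This function is continuous, and $g/v<g'/v'$ iff $v>v'R(g,g')$. From $1/g'\le R(g,g')/g$ we see that $R(g,g')\ge1$ if $\norm{1/g}_D=\norm{1/g'}_D$. With $R:=R(\bm\Theta_1,\bm\Theta_2)\ge1$ and $r=t_1/t_2$, we obtain
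\begin{equation}\label{eq:pair}
\Psi_D(t_1,t_2)=\theta^2P\big(\xi_1>r(R-1)\xi_2\big)=\theta^2E\left(\frac1{1+r(R-1)}\right).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:joint}]
For $\bm r=(r_1,\dotsc,r_k)\in\{0\}\times[0,1]^{k-1}$, put
\[
J(\bm r):=\int\prod_{i=2}^k1_{\{v_{i-1}>r_iv_iR(g_{i-1},g_i)\}}\prod_{i=1}^ke^{-(1-r_i)v_i}~\d v_i\,\rho(\d g_i),
\]
where each $v_i$ ranges over $(0,\infty)$. We claim that $J$ is continuous and that
\begin{equation}\label{eq:JPsi}
J(0,t_1/t_2,\dotsc,t_{k-1}/t_k)=\Psi_D(t_1,\dotsc,t_k).
\end{equation}
This is trivial for $\theta=0$. Otherwise, substitute $x_k=v_k$ and $x_i=v_i-r_{i+1}v_{i+1}$, $i<k$. The Jacobian is one, $\sum_ix_i=\sum_i(1-r_i)v_i$, and the indicators force $x_i>0$ because $R(g_i,g_{i+1})\ge1$. Hence
\[
J(\bm r)=\theta^kP\big(V_{i-1}>r_iV_iR(\bm\Theta_{i-1},\bm\Theta_i),\ 2\le i\le k\big),
\]
where $V_k:=\xi_k$ and $V_i:=\xi_i+r_{i+1}V_{i+1}$. Equality in one of these inequalities has probability zero, as $\xi_{i-1}$ has a density and is independent of $V_i$ and the shapes. So $J$ is continuous by dominated convergence. For $r_i=t_{i-1}/t_i$ we have $V_i=t_iL_i$, which gives \eqref{eq:JPsi}.

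By compactness, it now suffices to prove $n_1\dotsm n_k\bar\pi_{n_1,\dotsc,n_k}\to J(\bm r)$ along every sequence of configurations with $n_1\to\infty$ and $n_{i-1}/n_i\to r_i$, where $n_0=0$. By Lemma \ref{lem:basic} (i), the quantity $n_1\dotsm n_k\bar\pi_{n_1,\dotsc,n_k}$ equals
\begin{equation}\label{eq:integral}
\int\prod_{i=2}^k1_{\left\{v_{i-1}>\frac{n_{i-1}}{n_i}v_iR(g_{i-1},g_i)\right\}}\prod_{i=1}^k\left(1-\frac{v_i}{n_i}\right)^{n_i-n_{i-1}-1}\Lambda_{n_i}(\d v_i,\d g_i).
\end{equation}
Fix $a>0$. On $\{\max_iv_i\le a\}$, the integrand is eventually bounded by one. It converges to the integrand of $J(\bm r)$ along every convergent sequence of arguments whose limit avoids the null sets $\{v_{i-1}=r_iv_iR(g_{i-1},g_i)\}$. By Proposition \ref{prop:polar} (ii) and the extended continuous mapping theorem, this part of \eqref{eq:integral} converges to the corresponding part of $J(\bm r)$.

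It remains to bound the rest. Levels do not increase along an increasing chain, so $v_1/n_1\ge\dotsb\ge v_k/n_k$ almost everywhere on the set where the indicators equal one. If $n_1\ge2k$, the integrand is therefore at most
\[
\min_{j\le k}\exp\left(-(n_j-j)\frac{v_j}{n_j}\right)\le\min_{j\le k}e^{-v_j/2}\le\prod_{j=1}^ke^{-v_j/(2k)}.
\]
Apply Proposition \ref{prop:polar} (i) with $h(v)=e^{-\max(v,a)/(2k)}$ in one coordinate and $h(v)=e^{-v/(2k)}$ in the others. It shows that $\{\max_iv_i>a\}$ contributes at most $k(2k)^{k-1}(a+2k)e^{-a/(2k)}$ to \eqref{eq:integral}. Letting $a\to\infty$ completes the proof.
\end{proof}

\begin{rem}\upshape
Let $\theta>0$. If $\bm\Theta_1$ is deterministic, then $\Psi_D(t_1,\dotsc,t_k)=\theta^k$, so the joint record probabilities factorize asymptotically. Otherwise $P(R>1)>0$, and \eqref{eq:pair} shows that complete records at large comparable times are negatively correlated. Independence of multivariate record indicators is asserted by \citet{loba26}; for complete records as defined here, it thus fails in general.
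\end{rem}

The total effect of this correlation is measured by Hilbert's projective distance
\[
d_H(g,g'):=\log R(g,g')+\log R(g',g),
\]
which does not change when $g$ or $g'$ is multiplied by a positive constant.

\begin{cor}\label{cor:variance}
Under the assumptions of Theorem \ref{thm:joint}, with an independent copy $\bm Z'$ of the generator $\bm Z$,
\[
\frac{\Var(M(n))}{\log n}\to_{n\to\infty}\sigma_D^2:=\theta-E\left(\frac{d_H(\bm Z,\bm Z')}{\norm{1/\bm Z}_D\norm{1/\bm Z'}_D}1_{\{\bm Z>0,\,\bm Z'>0\}}\right).
\]
If $\theta>0$, then
\begin{equation}\label{eq:bounds}
\left(1-\frac2e\right)\theta\le\theta-2\theta^2\log\frac1\theta\le\sigma_D^2\le\theta.
\end{equation}
\end{cor}

\begin{proof}
We have
\[
n(\sigma_n^2-\sigma_{n-1}^2)=n\bar\pi_n(1-\bar\pi_n)+2\int_0^{1-1/n}n^2\Cov\left(I_{\lceil rn\rceil},I_n\right)\d r.
\]
By Lemma \ref{lem:basic} (iii), the integrand is bounded. By Theorem \ref{thm:joint}, it converges to $(\Psi_D(r,1)-\theta^2)/r$ for $0<r<1$. If $\theta=0$, the right-hand side thus tends to $0=\sigma_D^2$. If $\theta>0$, then by \eqref{eq:pair} it tends to
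\[
\theta-2\theta^2E\left(\int_0^1\frac{R-1}{1+r(R-1)}~\d r\right)=\theta-2\theta^2E(\log R)=\theta-\theta^2E\big(d_H(\bm\Theta_1,\bm\Theta_2)\big).
\]
This equals $\sigma_D^2$ by the definition of $\rho$. Summation over $n$ gives the first assertion.

For each $g$ with $\norm{1/g}_D=1$,
\[
\theta E\big(R(\bm\Theta_1,g)\big)=E\Big(1_{\{\bm Z>0\}}\sup_{s\in S}Z_s/g(s)\Big)\le\norm{1/g}_D=1.
\]
Hence $E(R)\le1/\theta$, and Jensen's inequality yields $0\le E(\log R)\le\log(1/\theta)$. Together with $\theta\log(1/\theta)\le1/e$, this proves \eqref{eq:bounds}.
\end{proof}

The next two examples show that the constants $1$ and $1-2/e$ cannot be improved.

\begin{exam}[Marshall--Olkin model]\upshape
Let $\norm\cdot_D=\gamma\norm\cdot_\infty+(1-\gamma)\norm\cdot_1$ on $\R^d$, $\gamma\in(0,1]$. A generator equals $(1,\dotsc,1)$ with probability $\gamma$, and $d$ times a uniformly chosen unit vector otherwise. The shape is deterministic, so $\sigma_D^2=\theta=\gamma/(\gamma+d(1-\gamma))$ for $d\ge2$.
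\end{exam}

\begin{exam}[Fr\'echet model]\upshape
Let $\norm\cdot_D=\norm\cdot_\lambda$ on $\R^d$, $\lambda>1$, with generator $Z_i=\xi_i^{-1/\lambda}/\Gamma(1-1/\lambda)$. Then $\norm{1/\bm Z}_\lambda=\Gamma(1-1/\lambda)(\xi_1+\dotsb+\xi_d)^{1/\lambda}$ is independent of the direction of $\bm Z$. Moreover, $\lambda d_H(\bm Z,\bm Z')$ is the range of $d$ independent standard logistic variables, whose mean is $2\sum_{i<d}1/i$. With the value of $\theta$ known from \citet{drs15}, we get
\[
\theta=\prod_{i=1}^{d-1}\left(1-\frac1{\lambda i}\right),\qquad\sigma_D^2=\theta-\frac{2\theta^2}\lambda\sum_{i=1}^{d-1}\frac1i.
\]
For $\lambda=\sum_{i<d}1/i$ and $d\to\infty$, we have $\theta\to1/e$ and $\sigma_D^2/\theta\to1-2/e$.
\end{exam}

\section{The number of complete records}\label{sec:number}

\subsection*{Normal approximation in a partially ordered space}

We return to an arbitrary distribution on an arbitrary partially ordered space. Let $\Phi$ be the standard normal distribution function and, for $\sigma_n>0$,
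\[
\Delta_n:=\sup_{x\in\R}\abs{P\left(\frac{M(n)-\mu_n}{\sigma_n}\le x\right)-\Phi(x)}.
\]

\begin{theorem}\label{thm:be}
There is an absolute constant $C$ such that, for every iid sequence in a partially ordered space and every $n$ with $\sigma_n>0$,
\[
\frac3{32\sigma_n+8}\le\Delta_n\le\frac C{\sigma_n}.
\]
In particular, $(M(n)-\mu_n)/\sigma_n$ is asymptotically standard normal iff $\sigma_n\to\infty$. Furthermore, $\sigma_n\le\sqrt{\mu_n}+10$ for all $n$, and $M(n)/\mu_n\to1$ almost surely if $\mu_n\to\infty$.
\end{theorem}

The variance may be of much smaller order than the mean, see Example \ref{exam:bounded}. The errors must therefore be controlled by the variance alone. We first do this for a geometric sample size.

For $q\in(0,1)$, let $\tau_q$ be independent of the observations with $P(\tau_q\ge j)=q^j$, $j\ge0$. Define the finite measure
\[
H(\d x):=\frac q{1-q+qW(x)}~P(\bm X\in\d x),
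\]
a truncated form of the hazard measure of \citet{golres89}. We write $x\parallel y$ if neither $x<y$ nor $y<x$. In particular, $x\parallel x$.

\begin{prop}\label{prop:geometric}
Let $N:=M(\tau_q)$ have mean $\tilde\mu$ and variance $\tilde\sigma^2$.
\begin{enumerate}[(i)]
\item We have $\tilde\mu=H(\mathcal X)$ and $\tilde\sigma^2=\tilde\mu-H^2(\{(x,y):x\parallel y\})$, where $H^k$ denotes the $k$-fold product measure.
\item There is an analytic function $K$ on $\{w\in\mathbb C:\abs w<\log2\}$ with $K(0)=0$ and $E(e^{w(N-\tilde\mu)})=e^{K(w)}$, and
\[
\abs{K(w)}\le\tilde\sigma^2,\qquad\abs w\le2/5.
\]
\end{enumerate}
\end{prop}

\begin{rem}\upshape
The proof identifies $E((1-z)^N)$ with a hard-core partition function at negative activity, as for the measure of \citet{she85} and its continuum version in \citet{hof13}. The sign pattern and the zero-free disc of such functions are known, see \citet{scso05}. The recursion \eqref{eq:recursion} below is a version of the normal form of \citet{cafo69} and of the stable set sequences of \citet{kosz11}. Inequality \eqref{eq:walks} is that of \citet{blro65}. We include short proofs for general measures. Deriving normal approximation from a zero-free region is also a known method, see \citet{lprs16} and \citet{misa19}. The additional step here is to combine \eqref{eq:walks} with Jensen's inequality, which bounds $K$ by the variance.
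\end{rem}

\begin{proof}[Proof of Proposition \ref{prop:geometric}]
Let $\chi(x_1,\dotsc,x_k):=0$ if $x_i\parallel x_j$ for some $i\ne j$, and $\chi:=1$ otherwise. A tuple with $\chi=1$ has exactly one increasing arrangement. Summing geometric series in Lemma \ref{lem:basic} (i), we obtain
\[
E\binom Nk=\sum_{n_1<\dotsb<n_k}q^{n_k}\bar\pi_{n_1,\dotsc,n_k}=H^k(\{x_1<\dotsb<x_k\})=\frac1{k!}\int\chi~\d H^k.
\]
The cases $k=1,2$ give (i). We prove (ii) in three steps.

\emph{Step 1: a series with nonnegative coefficients.} For measurable $B\subset\mathcal X$, define the entire function
\[
Q_B(z):=1+\sum_{k\ge1}\frac{(-z)^k}{k!}\int_{(\mathcal X\setminus B)^k}\chi~\d H^k.
\]
Then $Q(z):=Q_\emptyset(z)=E((1-z)^N)$. For $\bm x=(x_1,\dotsc,x_j)$, let $G(\bm x)$ be the set of all $y$ with $y\parallel x_i$ for some $i$. We have $\chi(\bm x,\bm y)=\chi(\bm x)\chi(\bm y)$ if no entry of $\bm y$ lies in $G(\bm x)$, and $\chi(\bm x,\bm y)=0$ otherwise. Consequently,
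\begin{align}
-Q'(z)&=\int Q_{G(x)}(z)~H(\d x),\label{eq:derivative}\\
Q_B(z)&=Q(z)+\sum_{j\ge1}\frac{z^j}{j!}\int_{B^j}\chi(\bm x)Q_{G(\bm x)}(z)~H^j(\d\bm x).\label{eq:expand}
\end{align}
For \eqref{eq:expand}, write $-z1_{\mathcal X\setminus B}=z1_B-z$ in each of the $k$ variables, expand the product and use the symmetry of $\chi$.

Let $c_k(B)$ be the Taylor coefficients of $Q_B/Q$ at zero, so that $c_0(B)=1$. Dividing \eqref{eq:expand} by $Q$ and comparing coefficients gives
\begin{equation}\label{eq:recursion}
c_k(B)=\sum_{j=1}^k\frac1{j!}\int_{B^j}\chi(\bm x)\,c_{k-j}(G(\bm x))~H^j(\d\bm x),\qquad k\ge1.
\end{equation}
By induction, all $c_k(B)$ are nonnegative. Keeping only the term $j=1$, we get $c_k(B)\ge\int_Bc_{k-1}(G(x))~H(\d x)$. Write $-zQ'(z)/Q(z)=\sum_{k\ge1}a_kz^k$ near zero. By \eqref{eq:derivative} and iteration of the last inequality, $a_1=\tilde\mu$ and
\[
a_k=\int c_{k-1}(G(x))~H(\d x)\ge\omega_k:=H^k(\{x_i\parallel x_{i+1},\ 1\le i<k\}),\qquad k\ge2.
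\]
Since $Q(t)=E((1-t)^N)>0$ for $0\le t<1$, the function $-zQ'/Q$ has no singularity on $[0,1)$. By Pringsheim's theorem, a power series with nonnegative coefficients and finite radius of convergence $t_0$ is singular at $t_0$. So the series converges for $\abs z<1$, and by the identity theorem
\begin{equation}\label{eq:Q}
Q(z)=(1-z)^{\tilde\mu}\exp\Big(\sum_{k\ge2}\frac{b_k}kz^k\Big),\qquad\abs z<1,\qquad b_k:=\tilde\mu-a_k.
\end{equation}

\emph{Step 2: an upper bound for $b_k$.} We show
\begin{equation}\label{eq:walks}
\omega_k\ge\tilde\mu\,(\omega_2/\tilde\mu)^{k-1},\qquad k\ge2.
\end{equation}
We may assume $\omega_2>0$. Put $p(x):=H(G(x))$. Let $\zeta_1,\zeta_2,\dotsc$ be a Markov chain with initial law $p(x)H(\d x)/\omega_2$ and transition kernel $1_{\{x\parallel y\}}H(\d y)/p(x)$. It is stationary, since $\parallel$ is symmetric, and $E(1/p(\zeta_1))\le\tilde\mu/\omega_2$. Two applications of Jensen's inequality give
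\[
\omega_k\ge\omega_2E\Big(\prod_{i=2}^{k-1}p(\zeta_i)\Big)\ge\omega_2\exp\big((k-2)E(\log p(\zeta_1))\big)\ge\omega_2(\omega_2/\tilde\mu)^{k-2},
\]
which is \eqref{eq:walks}. By (i), $\omega_2=\tilde\mu-\tilde\sigma^2$. Bernoulli's inequality now yields $a_k\ge\tilde\mu-(k-1)\tilde\sigma^2$, that is, $b_k\le(k-1)\tilde\sigma^2$.

\emph{Step 3: a bound for the absolute values.} Jensen's inequality gives $Q(1/2)=E(2^{-N})\ge2^{-\tilde\mu}$. By \eqref{eq:Q}, this means $\sum_{k\ge2}b_k/(k2^k)\ge0$. Since $\abs{b_k}=2\max(b_k,0)-b_k$, Step 2 implies
\[
\sum_{k\ge2}\frac{\abs{b_k}}{k2^k}\le2\sum_{k\ge2}\frac{\max(b_k,0)}{k2^k}\le2\tilde\sigma^2\sum_{k\ge2}2^{-k}=\tilde\sigma^2.
\]
Put $K(w):=\sum_{k\ge2}b_k(1-e^w)^k/k$. We have $\abs{1-e^w}\le e^{\abs w}-1$, which is less than $1$ for $\abs w<\log2$ and less than $1/2$ for $\abs w\le2/5$. Assertion (ii) thus follows from \eqref{eq:Q} with $z=1-e^w$.
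\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:be}]
Below, $C_1,C_2$ are absolute constants.

\emph{Step 1: geometric sample size.} Take $N$ as in Proposition \ref{prop:geometric}; note that $\tilde\sigma>0$, as $P(N=0)=1-q$. The Taylor series of $K$ starts with $\tilde\sigma^2w^2/2$. By Cauchy's estimate, its $j$-th coefficient has modulus at most $(5/2)^j\tilde\sigma^2$. Hence $\abs{K(w)-\tilde\sigma^2w^2/2}\le32\tilde\sigma^2\abs w^3$ for $\abs w\le1/5$. For real $u$ with $\abs u\le A:=\tilde\sigma/128$, this gives
\[
\abs{K(\mathrm iu/\tilde\sigma)+u^2/2}\le32\abs u^3/\tilde\sigma\le u^2/4.
\]
The characteristic function $\varphi$ of $(N-\tilde\mu)/\tilde\sigma$ therefore satisfies $|\varphi(u)-e^{-u^2/2}|\le32\abs u^3e^{-u^2/4}/\tilde\sigma$ for $\abs u\le A$. Esseen's smoothing inequality \citep[Section XVI.3]{fel71} yields
\begin{equation}\label{eq:begeom}
\sup_x\abs{P\left(\frac{N-\tilde\mu}{\tilde\sigma}\le x\right)-\Phi(x)}\le\frac1\pi\int_{-A}^A\frac{|\varphi(u)-e^{-u^2/2}|}{\abs u}~\d u+\frac{24}{\pi\sqrt{2\pi}A}\le\frac{C_1}{\tilde\sigma}.
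\end{equation}

\emph{Step 2: comparison of moments.} Fix $n$ and put $q:=n/(n+1)$, $N_1:=M(\tau_q)$, $N_2:=M(\tau_{q^2})$. For integers $0\le a\le b$, we have $\sum_{a<i\le b}1/i\le\ell:=\log((2b+1)/(2a+1))$. Lemma \ref{lem:basic} (ii) gives
\[
E\big((M(b)-M(a))^2\big)\le\ell+\ell^2\le8e^{\ell/2}=8\sqrt{\frac{2b+1}{2a+1}}.
\]
Both $\tau=\tau_q$ and $\tau=\tau_{q^2}$ satisfy $E(\tau)\le n$ and $P(\tau=j)\le2/(n+1)$. Thus, for $i=1,2$,
\[
E\big((N_i-M(n))^2\big)\le8\Bigg(1+\frac2{n+1}\sum_{j=0}^n\sqrt{\frac{2n+1}{2j+1}}\Bigg)\le40,
\]
where we used $\sum_{j=0}^n(2j+1)^{-1/2}\le\sqrt{2n+1}$. It follows that
\begin{equation}\label{eq:compare}
\abs{E(N_i)-\mu_n}\le7,\qquad\big|\sqrt{\Var(N_i)}-\sigma_n\big|\le7.
\end{equation}
For the upper bound on $\Delta_n$, we may assume $\sigma_n\ge14$, because $\Delta_n\le1$. As $\Phi'(x)$ and $x\Phi'(x)$ are bounded, \eqref{eq:begeom} and \eqref{eq:compare} then imply
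\begin{equation}\label{eq:both}
\sup_x\abs{P(N_i\le x)-\Phi\big((x-\mu_n)/\sigma_n\big)}\le C_2/\sigma_n,\qquad i=1,2.
\end{equation}

\emph{Step 3: fixed sample size.} Let $k\in\N$ and $y:=q^{T(k)}$, with $q^\infty=0$. Then $P(N_1\ge k)=E(y)$ and $P(N_2\ge k)=E(y^2)$. We have $y\ge q^n\ge1/e$ if $T(k)\le n$, and $y\le q^{n+1}\le1/e$ otherwise. In both cases, $|1_{\{T(k)\le n\}}-y|\le e\,y(1-y)$. Taking expectations and using \eqref{eq:both}, we obtain
\[
\abs{P(M(n)\ge k)-P(N_1\ge k)}\le e\big(P(N_1\ge k)-P(N_2\ge k)\big)\le2eC_2/\sigma_n.
\]
Hence $\Delta_n\le(2e+1)C_2/\sigma_n$.

\emph{Step 4: the remaining assertions.} By Chebyshev's inequality, $M(n)$ lies with probability at least $3/4$ in a set of at most $4\sigma_n+1$ integers. Its distribution function thus has a jump of size at least $3/(16\sigma_n+4)$, and $\Delta_n$ is at least half of that.

Proposition \ref{prop:geometric} (i) gives $\Var(N_1)\le E(N_1)$. By \eqref{eq:compare}, $\sigma_n\le\sqrt{\mu_n+7}+7\le\sqrt{\mu_n}+10$. If $\mu_n\to\infty$, choose $n_j$ with $j^2\le\mu_{n_j}\le j^2+1$. Chebyshev's inequality and the Borel--Cantelli lemma give $M(n_j)/\mu_{n_j}\to1$ almost surely. Monotonicity extends this to the whole sequence.
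\end{proof}

\begin{exam}[Bounded variance]\label{exam:bounded}\upshape
The condition $\mu_n\to\infty$ does not imply asymptotic normality, even in $\R^2$ with continuous margins. Let $\zeta$ be integer valued with $P(\zeta\ge j)=w_j:=2^{-j^2}$, $j\ge0$. Let $\beta$ be uniform on $(0,1/2)$ and independent of $\zeta$, and put $\bm X:=(\zeta+\beta,\zeta-\beta)$. Two copies satisfy $\bm X<\bm X'$ iff $\zeta<\zeta'$. For $q=n/(n+1)$, Proposition \ref{prop:geometric} (i) gives
\[
\tilde\mu=\sum_{j\ge0}h_j,\qquad\tilde\sigma^2=\sum_{j\ge0}h_j(1-h_j),\qquad h_j:=\frac{w_j-w_{j+1}}{w_j+1/n}.
\]
Clearly $\tilde\mu\to\infty$. On the other hand, $h_j(1-h_j)\le w_{j+1}/w_j+\min(nw_j,1/(nw_j))$, so $\tilde\sigma^2\le5$. By \eqref{eq:compare}, $\mu_n\to\infty$ while $\sigma_n$ is bounded.
\end{exam}

\subsection*{Processes in a max-domain of attraction}

Under the assumption of \eqref{eq:dfz}, the behavior in Example \ref{exam:bounded} cannot occur, not even if $\theta=0$.

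\begin{cor}\label{cor:doa}
Let $\bm U\in\mathcal D(\bm\eta)$. Then $M(n)/\log n\to\theta$ almost surely, and exactly one of the following holds.
\begin{enumerate}[(i)]
\item The total number of complete records has finite expectation.
\item We have $\mu_n\to\infty$ and $\sigma_n^2/\mu_n\to\kappa\in[1-2/e,1]$, where $\kappa=\sigma_D^2/\theta$ if $\theta>0$ and $\kappa=1$ if $\theta=0$. Moreover, $\Delta_n$ is of exact order $\mu_n^{-1/2}$.
\end{enumerate}
In particular, if $\theta>0$, then $(M(n)-\mu_n)/\sqrt{\log n}\to_{\mathcal D}\mathcal N(0,\sigma_D^2)$ with $\sigma_D^2>0$.
\end{cor}

\begin{proof}
In view of \eqref{eq:dfz}, Corollary \ref{cor:variance} and Theorem \ref{thm:be}, we only have to prove $\sigma_n^2/\mu_n\to1$ when $\theta=0$ and $\mu_n\to\infty$. Take $q=n/(n+1)$, so that $H$ has density $1/(W+1/n)$ with respect to the law of $\bm Y$. By \eqref{eq:compare}, $\tilde\mu\to\infty$, and it suffices to show $\tilde\sigma^2/\tilde\mu\to1$.

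From $\bar\pi_j=E((1-V)^{j-1})$ we get $P(V\le1/j)\le e\bar\pi_j=o(1/j)$. Given $\eps>0$, there is thus $\delta>0$ with $P(V\le w/\eps)\le\eps w$ for $0<w\le\delta$. For $y$ with $w:=W(y)>0$, put
\[
h(y):=H(\{x:x\not<y,\ W(x)\ge w\}).
\]
The set $\{x:x\not<y\}$ has probability $w$, so $h(y)\le1$. If $w\le\delta$, splitting it according to whether $W(x)\le w/\eps$ or not gives $h(y)\le2\eps$. By Proposition \ref{prop:geometric} (i) and symmetry,
\[
0\le\tilde\mu-\tilde\sigma^2\le2\int h~\d H\le4\eps\tilde\mu+2H(\{W>\delta\})\le4\eps\tilde\mu+2/\delta.
\]
Divide by $\tilde\mu$, and let first $n\to\infty$ and then $\eps\downarrow0$.
\end{proof}

\subsection*{Complete record times and values}

\citet{dfz15} end with the question of the limit distribution of the $k$-th simple record as $k\to\infty$. For complete records with $\theta>0$, the corresponding question can now be answered. We use standard exponential margins, that is, the processes $-\log(1-\bm U^{(n)})=\log\bm Y^{(n)}$.

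\begin{cor}\label{cor:values}
Let $\bm U\in\mathcal D(\bm\eta)$ with $\theta>0$, and put $m_k:=\min\{n:\mu_n\ge k\}$. Let $\zeta$ be normal with mean zero and variance $\sigma_D^2/\theta^3$. Then $\log m_k\sim k/\theta$ and, as $k\to\infty$,
\[
\frac1{\sqrt k}\Big(\log T(k)-\log m_k,\ -\log\big(1-\bm U^{(T(k))}\big)-\log m_k\Big)\to_{\mathcal D}(\zeta,\zeta\bm1)
\]
in $\R\times C(S)$, where $\bm1$ is the constant function one.
\end{cor}

\begin{proof}
We have $k\le\mu_{m_k}\le k+1$, so $\log m_k\sim k/\theta$. Fix $x\in\R$ and put $n:=\lfloor m_ke^{x\sqrt k}\rfloor$. Then $\mu_n=k+\theta x\sqrt k+o(\sqrt k)$ by \eqref{eq:dfz}, and $\sigma_n^2\sim\sigma_D^2k/\theta$ by Corollary \ref{cor:variance}. Theorem \ref{thm:be} gives
\[
P(T(k)\le n)=P(M(n)\ge k)\to_{k\to\infty}\Phi\big(x\theta^{3/2}/\sigma_D\big),
\]
which is the convergence of the first component.

By \eqref{eq:rv}, $P(\sup_sY_s>t)=O(1/t)$, so the probabilities $P(\sup_sY_s^{(n)}>n\log^2n)$ are summable. By \eqref{eq:Vlower},
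\[
P\Big(I_n=1,\ \inf_{s\in S}Y^{(n)}_s<\frac n{\log^2n}\Big)\le\Big(1-\frac{\log^2n}n\Big)^{n-1},
\]
which is summable as well. By the Borel--Cantelli lemma, almost surely for all large $k$,
\[
\big\|\log\bm Y^{(T(k))}-\log T(k)\big\|_\infty\le2\log\log T(k).
\]
Since $M(T(k))=k$, Corollary \ref{cor:doa} gives $\log T(k)\sim k/\theta$ almost surely. The right-hand side is therefore $o(\sqrt k)$, and the assertion follows.
\end{proof}

\end{document}
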